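\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath}
\def\sech{\mathop{\rm sech}\nolimits}
\def\e{{\bf e}}
\def\f{{\bf f}}

\begin{document}
\title{Exact compound solitons of Maxwell's equations
in nonlinear left-handed materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a lossless left-handed material with Drude--Lorentz dispersion, whose
electric and magnetic Kerr coefficients do not differ in sign, we determine
when the solitons of envelope theory correspond to solitons of Maxwell's
equations themselves. If the medium is impedance matched they do so at every
frequency of the left-handed band. Moving bright and dark solitons are then
obtained at finite amplitude without approximation, and Maxwell's equations
have a completely integrable sector. For every other such medium, including
the usual composite of wires and split rings, it is proved that the envelope
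solitons have no exact small-amplitude counterpart, except possibly at isolated
frequencies.
\end{abstract}
\maketitle

Left-handed materials (LHMs) have a frequency band in which the permittivity
$\epsilon$ and the permeability $\mu$ are both negative, so that the phase and
the energy of an electromagnetic wave travel in opposite
directions~\cite{veselago}. They are commonly built from wires and split-ring
resonators (SRRs), or from loaded transmission lines~\cite{caloz}. When the
elements contain a nonlinear dielectric, both the electric and the magnetic
response depend on the field intensity~\cite{zharov}. Since a LHM is also
strongly dispersive, it is a natural medium in which to look for solitons.

Lazarides and Tsironis~\cite{lt} treated both nonlinearities as being of the
Kerr type. Within the slowly varying envelope approximation they obtained an
integrable pair of nonlinear Schr\"odinger (NLS) equations, with compound
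solitons of the electric and magnetic fields. Modulational instability and
short-pulse corrections were studied soon afterwards~\cite{kourakis,scalora}.
Tsitsas {\it et al.}~\cite{tsitsas} showed that the two envelopes are
proportional, and found bright and dark solitons that satisfy Maxwell's
equations through third order in a small parameter. Equations of the
short-pulse type have been derived in the band gaps~\cite{gaps}, and for Drude
media after a truncation and a paraxial approximation~\cite{pietrzyk}. All these
pulses are approximate, while the exact Maxwell solitons of
Ref.~\cite{ciattoni} are monochromatic beams. To our knowledge it has remained
undecided whether a moving soliton in a LHM survives once the approximations
are removed.

In the present work we show that the answer is governed by impedance matching.
In a matched LHM the solitons are exact throughout the left-handed band, up to
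amplitudes of order unity. In an unmatched LHM the bright and the dark envelope
solitons both fail to be exact at all but isolated frequencies. For
propagation along $z$ we put $E=E_x+iE_y$ and $H=H_y-iH_x$, so that
\begin{equation}
E_z=-B_t,\qquad H_z=-D_t,\qquad
D=\epsilon E+\alpha|E|^2E,\qquad B=\mu H+\beta|H|^2H .
\label{max}
\end{equation}
In suitable units the linear responses are
\begin{equation}
\epsilon(\omega)=1-\frac{\omega_p^2}{\omega^2},\qquad
\mu(\omega)=\frac{\omega^2-\omega_b^2}{\omega^2-\omega_0^2},\qquad
0\le\omega_0<\omega_t\equiv\min(\omega_p,\omega_b).
\end{equation}
The wire--SRR medium of Ref.~\cite{lt} has $\omega_0>0$ and
$\omega_b^2=\omega_0^2/(1-F)$, with $F$ the filling factor. The case
$\omega_0=0$ is the double Drude medium, which also describes composite
right/left-handed lines. We assume that $\alpha\beta\ge0$, that $\alpha$ and
$\beta$ are not both zero, and write $\sigma={\rm sign}(\alpha+\beta)$. In the
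time domain,
\begin{eqnarray}
H_{zt}+(E+\alpha|E|^2E)_{tt}+\omega_p^2E&=&0,\nonumber\\
(\partial_t^2+\omega_0^2)\left[E_z+(H+\beta|H|^2H)_t\right]
+(\omega_b^2-\omega_0^2)H_t&=&0 .
\label{time}
\end{eqnarray}
The left-handed band is $\omega_0<\omega<\omega_t$. There the wavenumber is
$K(\omega)=-\omega\sqrt{\epsilon\mu}$ and the impedance is
$Z(\omega)=\sqrt{\mu/\epsilon}$. We call the medium {\it matched} if
\begin{equation}
\omega_0=0,\qquad \omega_p=\omega_b,\qquad \alpha=\beta .
\label{match}
\end{equation}

Consider a wave with a steadily moving envelope,
\begin{equation}
(E,H)^T=\psi(\tau)\,e^{i(kz-\omega t)},\qquad \tau=t-sz ,
\label{ansatz}
\end{equation}
where $\psi$ has limits as $\tau\to\pm\infty$. This wave is circularly polarized
and generates no harmonics. It obeys the same equations as a linearly polarized
wave whose third harmonic is neglected. Let $p=i\partial_\tau$,
$\Omega=\omega+p$ and $\ell=k+sp$. Cramer's rule applied to Eqs.~(\ref{time})
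gives, after cancellation of a factor $\Omega$, the exact equation
\begin{equation}
\Delta(p)\,\psi=\sigma\,\Gamma(p)\,N(\psi),\qquad
N_j=\gamma_j|\psi_j|^2\psi_j,\qquad(\gamma_1,\gamma_2)=(|\alpha|,|\beta|),
\label{tw}
\end{equation}
where
\begin{eqnarray}
\Delta&=&(\omega_p^2-\Omega^2)(\omega_b^2-\Omega^2)-\ell^2(\Omega^2-\omega_0^2)
=(\Omega^2-\omega_0^2)\left[K(\Omega)^2-\ell^2\right],\\
\Gamma&=&\begin{pmatrix}
\Omega^2(\omega_b^2-\Omega^2)&-\ell\,\Omega(\Omega^2-\omega_0^2)\\
-\ell\,\Omega(\Omega^2-\omega_0^2)&(\omega_p^2-\Omega^2)(\Omega^2-\omega_0^2)
\end{pmatrix}.
\end{eqnarray}
Note that $\det\Gamma=\Omega^2(\Omega^2-\omega_0^2)\Delta$ and
$\Gamma_{11}/\Gamma_{22}=Z(\Omega)^2$.

A soliton of vanishing amplitude corresponds to the tangent line
$k=K(\omega)$, $s=K'(\omega)$. Since $(\omega\epsilon)'=2+|\epsilon|$ and
$(\omega\mu)'\ge2+|\mu|$, we have
\begin{equation}
s=\tfrac12\left[Z(\omega\epsilon)'+Z^{-1}(\omega\mu)'\right]
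\ge2+\sqrt{\epsilon\mu}.
\label{slow}
\end{equation}
The quartic $\Delta$ then has a double root at $p=0$, is positive at
$\Omega=\pm\omega_0$, and tends to $-\infty$ at both ends. Hence
$\Delta=-(s^2-1)p^2(p-p_1)(p-p_2)$ with real roots satisfying
$\omega+p_2<-\omega_0$ and $\omega+p_1>\omega_0$. Comparison of coefficients
gives
\begin{equation}
p_1+p_2=-2\omega\,\frac{s(s-\sqrt{\epsilon\mu})-2}{s^2-1}<0,\qquad
p_1p_2=-\frac{(\omega^2-\omega_0^2)KK''}{s^2-1}.
\end{equation}
We exclude the finitely many zeros of $K''$, where the NLS equation
degenerates, and put $\nu={\rm sign}(KK'')$. It follows that
\begin{equation}
0<|p_1|<|p_2|,\qquad p_1^2\le\omega^2|KK''|,\qquad
\nu\Delta(p)>0\quad\mbox{for }0<|p|<|p_1| .
\label{roots}
\end{equation}
Thus every envelope soliton is phase matched to two linear waves, and $p_1$ is
always the nearer one.

For lines close to the tangent we write $\Delta=Q\Delta_1$, where $Q$ is the
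monic quadratic containing the two small roots. Let
${\bf v}=(\nu\Gamma_{11}/\Delta_1)^{1/2}(1,\Gamma_{12}/\Gamma_{11})^T$. The only
nonzero entry of $\Gamma/\Delta-\nu{\bf vv}^T/Q$ is
$\det\Gamma/(\Gamma_{11}\Delta)$, which is regular near $p=0$. If $\e+p\f$ is
the remainder of ${\bf v}$ on division by $Q$, we therefore get
\begin{equation}
\sigma\frac{\Gamma}{\Delta}=\chi\,\frac{(\e+p\f)(\e+p\f)^T}{Q(p)}
+G_0+\sum_{j=1}^2\frac{G_j}{p-p_j},\qquad\chi=\sigma\nu .
\label{pf}
\end{equation}
The vectors $\e,\f$ and the matrices $G_j$ are real and depend analytically on
$(\omega,k,s)$. Both components of $\e$ are positive, and $e_1/e_2=Z(\omega)$ on
the tangent. Rescaling $\psi$ multiplies $\gamma_1,\gamma_2$ by a common
positive factor, so we may take $\sum_j\gamma_je_j^4=2$. We also put
$\lambda=\sum_j\gamma_je_j^3f_j$.

Now introduce a small inverse width $\eta$ and the variables $X=\eta\tau$,
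$P=i\partial_X$, $\Phi=\psi/\eta$, with $q(P)=Q(\eta P)/\eta^2$. To leading
order $\Phi=\e A$, where $A$ solves the stationary NLS equation
$q(P)A=2\chi|A|^2A$. Its solitons are
\begin{equation}
\begin{array}{lll}
A=\sech X, & q=P^2+1, & (\chi=+1),\\[2pt]
A=\tanh X+ig,\quad & q=P^2+2gP-2(1+g^2),\quad & (\chi=-1),
\end{array}
\label{nls}
\end{equation}
with $g$ real, in agreement with the sign rule of Ref.~\cite{tsitsas}.

We say that a frequency $\omega_*$ {\it carries exact solitons} if
Eq.~(\ref{tw}) has a sequence of continuous solutions, with $\eta\to0$ and
$(\omega,k,s)\to(\omega_*,K(\omega_*),K'(\omega_*))$, that has two properties.
First, $\Phi\to\e A$ uniformly in $X$ for one of the solitons (\ref{nls}).
Second, each $\Phi$ approaches constants at $\pm\infty$ with an error
$O(e^{-\delta|X|})$, where $0<\delta<1$ is fixed and the implied constant may
depend on $\Phi$. Our main result is the following. {\it In a matched medium
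every frequency of the left-handed band carries exact solitons. In any other
medium the frequencies that do so are isolated in each interval where
$K''\ne0$.}

For a matched medium we scale to $\omega_p=1$ and $\alpha=\beta=\sigma$. Both of
Eqs.~(\ref{time}) are then satisfied by $E=H=u$, provided that
\begin{equation}
u_{zt}+(u+\sigma|u|^2u)_{tt}+u=0 .
\label{one}
\end{equation}
Nothing has been neglected here. In particular, the dispersion relation
$k=\omega-1/\omega$ contains the whole left-handed band $0<\omega<1$. The idea of
suppressing reflection by a field-independent impedance goes back to nonlinear
delay lines~\cite{fallside}. Equation~(\ref{one}) itself is familiar as an
approximate one-way model for ordinary dielectrics~\cite{sw,skobelev}.

For $\sigma=+1$ and real $u$, which describes linear polarization with all
harmonics retained, Eq.~(\ref{one}) reads $u_{xz}+u+(u^3)_{xx}=0$, where
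$x=t-z$. This is the short-pulse equation~\cite{sw}, which is completely
integrable~\cite{sak1}. Its known solutions~\cite{sak2,matsuno} therefore
become exact solutions of Maxwell's equations. To write them down, let
$\theta(\xi,z)$ solve the sine-Gordon equation $\theta_{\xi z}=-\sin\theta$, and
set
\begin{equation}
\sqrt6\,u=-\theta_z,\qquad dx=\cos\theta\,d\xi+3u^2dz .
\end{equation}
The form $dx$ is closed, and $(x,z)$ are global coordinates if
$\sup|\theta|<\pi/2$. Then $\sqrt6\,u_x=\tan\theta$, whose $z$ derivative at
fixed $x$ gives $u_{xz}=-u(1+6u_x^2)-3u^2u_{xx}$, as required. The breather
\begin{equation}
\theta=4\arctan\left[\frac{\eta}{\omega}\,
\frac{\sin\omega(\xi+cz)}{\cosh\eta(\xi-cz)}\right],\qquad
c=\frac1{\omega^2+\eta^2},
\end{equation}
thus gives a smooth bright pulse for $\eta/\omega<\tan(\pi/8)$. Its velocity
$1/(1+c)$ is positive, while its carrier wavenumber $\omega(1-c)$ is negative
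when $c>1$. By Bianchi's permutability formula, adding a breather to a real
solution changes $\theta$ by
$\pm4\arctan[(\eta/\omega)\tanh({\rm Im}\,\theta_1/2)]$, where $\theta_1$ is the
intermediate complex B\"acklund transform. Any number of pulses with distinct
velocities and $\sum_j\arctan(\eta_j/\omega_j)<\pi/8$ therefore form a smooth
solution of Eqs.~(\ref{max}), in which all collisions are elastic.

For circular polarization and either sign of $\sigma$ we take
$u=r(\tau)e^{i[\kappa z-\phi(\tau)]}$ with $r$ real, and define $c=s-1>0$,
$\rho=-\sigma r^2/c$ and $W=c(1+\rho)r$. Equation~(\ref{one}) splits into
$(W^2\phi')'=-\kappa Wr'$ and $W''=r+\phi'(W\phi'+\kappa r)$. Integrating the
first equation with zero constant, we obtain
\begin{equation}
\phi'=-\frac{\kappa(2+\rho)}{4c(1+\rho)^2},\qquad
W''=r\,[1-m\,h(\rho)],\qquad
h=\frac{(2+\rho)(2+3\rho)}{(1+\rho)^3},
\label{newton}
\end{equation}
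where $m=\kappa^2/16c$. Since $dW/dr=c(1+3\rho)$, this is a regular Newton
equation for $\rho>-1/3$. Its first integral is
\begin{equation}
W'^2=c\,r^2(2+3\rho)\left[\frac12-m\,\frac{2+3\rho}{(1+\rho)^2}\right]
+{\rm const}.
\end{equation}

For $\sigma=+1$ we choose $c=1/(\omega^2+\eta^2)$ and $\kappa=-2\omega c$. Then
$r=0$ is a saddle with exponents $\pm\eta$, at which $\phi'=\omega$. Its
separatrix turns where
\begin{equation}
\frac{(1+\rho)^2}{1+3\rho/2}=\frac{\omega^2}{\omega^2+\eta^2}.
\end{equation}
The left side falls from $1$ to $8/9$, with nonzero slope in between, as $\rho$
goes from $0$ to $-1/3$. A smooth compound bright soliton therefore exists for
every $0<\eta<\omega/\sqrt8$. This profile was found for the approximate
one-way model in Ref.~\cite{skobelev}. Here it is an exact solution in a LHM
with $\alpha,\beta>0$, the signs for which Ref.~\cite{lt} predicted dark
solitons.

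For $\sigma=-1$ we take any $\rho_0>0$ and choose
\begin{equation}
c=\frac{2+\rho_0}{\omega^2(1+\rho_0)(2+3\rho_0)},\qquad
\kappa=-4\sqrt{c/h(\rho_0)},\qquad r_0^2=c\rho_0 .
\end{equation}
Then $mh(\rho_0)=1$, and $\phi'=\omega$ at $r=\pm r_0$. Because
$h'=-(4+10\rho+3\rho^2)/(1+\rho)^4<0$, the force in Eq.~(\ref{newton}) is odd,
is negative for $0<r<r_0$, and vanishes with positive slope at $r_0$. The
saddles $\pm r_0$ are thus joined by a monotonic orbit, which is an exact
compound black soliton. As $\rho_0$ runs from $0$ to $2$, $\omega^2r_0^2$ runs
from $0$ to $1/3$. For $\omega<1$ this covers every background $r_0^2<1/3$,
which is the whole range where the defocusing Kerr law is monotonic. (Dark
solitons of a different complex short-pulse equation are given in
Ref.~\cite{feng}.)

At small amplitude, with $r_0=\sqrt2\,\eta/\omega^2$ in the dark case, the
rescaled Eq.~(\ref{newton}) is a regular perturbation of
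$r''=\eta^2r-\omega^4r^3$ or of $r''=\omega^4(r^2-r_0^2)r$. Hence $r/\eta$ tends
uniformly to $(\sqrt2/\omega^2)A(X)$, with $g=0$ and with exponential tails.
Also $\int|\phi'-\omega|\,d\tau=O(\eta)$, while $k=\kappa+s\omega\to K$ and
$s\to K'$. This proves the first half of the result.

We now turn to the second half. The plan is to continue a supposed exact
soliton to the complex pole of $A$, to extract there a necessary condition
$S(\omega_*)=0$, and to show that the analytic function $S$ does not vanish
identically. Continuation to the pole is the method of Segur and
Kruskal~\cite{segur}. It was applied formally to third-order dispersion in
Ref.~\cite{wai}, and rigorously to other problems in
Refs.~\cite{gomide,baldoma}. Convolution equations for radiating tails appear
in Ref.~\cite{akylas}, and a positivity argument for a Stokes constant in
Ref.~\cite{gelfreich}. We use these ideas, but none of the results of those
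papers.

Suppose that $\omega_*$ carries exact solitons. Passing to the limit in
$q(P)\Delta_1(\eta P)\Phi=\sigma\Gamma(\eta P)N(\Phi)$ in the sense of
distributions, and using the independence of $A$ and $PA$, we see that $q$ tends
to the polynomial in Eq.~(\ref{nls}). In the bright case the limits of $\Phi$ at
infinity are small and satisfy $|\Phi|\le C|\Phi|^3$, so they vanish. We may then
make $q$ equal to that polynomial exactly, by a relative change $o(1)$ of
$\eta$ together with a shift $o(\eta)$ of $\omega$ along the line (bright case)
or a change $o(1)$ of $g$ (dark case). This preserves our assumptions, with a
slightly smaller $\delta$.

Write $q=P^2+q_1P+q_0$ and $N=N(\Phi)$. Let the scalars $a,b$ and the vectors
$y_1,y_2$ be the bounded solutions of
\begin{equation}
Pa=b+\eta\chi\,\f\cdot N,\qquad
Pb+q_1Pa+q_0a=\chi\,\e\cdot N,\qquad
(P-p_j/\eta)\,y_j=\eta\,G_jN
\label{sys}
\end{equation}
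that converge like $e^{\delta X}$ as $X\to-\infty$. They exist because the roots
of $\Delta$ are simple and nonzero. Then
\begin{equation}
\Phi=\e a+\eta\f b+y_1+y_2+\eta^2(G_0+\chi\f\f^T)N(\Phi).
\label{phi}
\end{equation}
Indeed, by Eq.~(\ref{pf}) the difference of the two sides is annihilated by
$\Delta(\eta P)$. It is bounded and has a limit at $-\infty$, so it is zero. We
continue complex conjugates analytically, $a^*(X)=\overline{a(\bar X)}$, and
treat them as further unknowns, so that $N_j=\gamma_j\Phi_j^2\Phi_j^*$. While
$\eta\Phi$ is small, Eq.~(\ref{phi}) determines $\Phi$ holomorphically, and
Eqs.~(\ref{sys}) form a holomorphic autonomous system. All estimates below
include the starred unknowns.

We first locate the left tail. The limit of the orbit at $-\infty$ is an
equilibrium, with $y_j=O(\eta^2)$ and $q_0a=2\chi|a|^2a+O(\eta^2)$. After a phase
rotation it is within $O(\eta)$ of the NLS equilibrium $a=A(-\infty)$,
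$b=y_j=0$. The NLS exponents there are $\pm1$, each double, for $\chi=1$, and
$\pm2,0,0$ for $\chi=-1$. Our orbit lies on the strong unstable manifold, given
by the usual Lyapunov--Perron contraction in the norm
$\sup_{X\le0}e^{-\delta X}|\cdot|$. The large numbers $p_j/\eta$ enter this
contraction only through factors of modulus one, in the integrals for $y_j$,
and those integrals carry a factor $\eta$. The manifold is therefore a
holomorphic graph over a ball of fixed radius. Both the graph and the flow on
its base are within $O(\eta)$ of their NLS counterparts.

The real orbits on the NLS manifold are the translates of $A$, with their phase
rotations in the bright case. In the dark case there is also the branch
$\coth X+ig$, which is excluded because $|\Phi|\le\sup|\e A|+o(1)$. Fix a large
$L$ and follow the flow on the manifold in imaginary time. After a real
translation and a phase rotation we obtain
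\begin{equation}
a=A+O(\eta),\quad b=PA+O(\eta),\quad y_j=O(\eta)
\qquad\mbox{on }\ {\rm Re}\,X=-L,\ \ |{\rm Im}\,X|\le\pi/2 .
\label{init}
\end{equation}

Next we continue along horizontal lines through the region
\begin{equation}
0\le{\rm Im}\,X\le\pi/2-R\eta,\qquad -L\le{\rm Re}\,X\le\pi/2-{\rm Im}\,X,
\label{region}
\end{equation}
where $R$ is a large constant. Put $Y=X-i\pi/2$ and $d=|Y|\ge R\eta$. Along such
a line $d$ never exceeds $\sqrt2$ times any of its earlier values, and
$\int d^{-j}|dX|=O(d^{1-j})$ for $j\ge2$. Both $A$ and $A^*$ equal
$A_0/Y+O(1)$, where $\chi A_0^2=-1$. Define the errors $w,\tilde w$ by
\begin{equation}
a=A+\eta\lambda PA+w,\qquad
b=P(A+\eta\lambda PA)-\eta\chi\lambda A^2A^*+\tilde w ,
\end{equation}
and assume that, up to a given point of the line,
\begin{equation}
{\cal E}\equiv d^2|w|+d^3|\tilde w|+d^2(|y_1|+|y_2|)\le M\eta .
\label{boot}
\end{equation}
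Constants that depend on $M$ are marked by a subscript, and no constant depends
on $R$ or $\eta$. For large $R$ the quantity $\eta\Phi$ is small, and
$\Phi-\e A=O_M(\eta d^{-2})$. The last of Eqs.~(\ref{sys}) then gives
\begin{equation}
(P-p_j/\eta)\left[y_j+\eta^2G_jN(\e A)/p_j\right]=O_M(\eta^2d^{-4}).
\end{equation}
Since $p_j$ is real, integration from Eq.~(\ref{init}) yields
$y_j=O(\eta)+O_M(\eta^2d^{-3})$. With an error of the same size,
$\Phi=\e(A+w)+\eta(\lambda\e+\f)PA$. Consequently
$\f\cdot N=\lambda A^2A^*+O_M(\eta d^{-4})$, and
\begin{equation}
\e\cdot N=2A^2A^*+4AA^*w+2A^2w^*+3\eta\lambda(2AA^*PA-A^2PA^*)
+O(\eta d^{-2})+O_M(\eta^2d^{-5}).
\end{equation}
Because $A$ and $A^*$ have the same residue,
$3(2AA^*PA-A^2PA^*)=P(A^2A^*)+O(d^{-3})$. The terms of order $\eta d^{-4}$
therefore cancel in Eqs.~(\ref{sys}), leaving
\begin{eqnarray}
Pw&=&\tilde w+O_M(\eta^2d^{-4}),\nonumber\\
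P\tilde w&=&-\frac{4w+2w^*}{Y^2}
+O\!\left(\frac{|w|}{d}+|\tilde w|+\frac{\eta}{d^3}\right)
+O_M(\eta^2d^{-5}).
\end{eqnarray}
Without the remainders, $w+w^*$ is a combination of $Y^3$ and $Y^{-2}$, and
$w-w^*$ is a combination of $Y^2$ and $Y^{-1}$. The corresponding propagator is
thus bounded in the norm $d^2|w|+d^3|\tilde w|$. Variation of constants and the
bound on $y_j$ give
\begin{equation}
{\cal E}\le C\eta+C_M\,\eta^2/d+C\int{\cal E}\,|dX| .
\end{equation}
The lines have bounded length, so Gronwall's inequality yields
${\cal E}\le(C'+C'_M/R)\eta$. We choose $M=3C'$ and then $R$ large. This improves
Eq.~(\ref{boot}) strictly, so the solution extends holomorphically to the whole
region (\ref{region}) and satisfies Eq.~(\ref{boot}) there.

The same argument applies to the right tail, by the symmetry
$\psi(\tau)\to\overline{\psi(-\tau)}$ of Eq.~(\ref{tw}). On the real axis the two
estimates read $\Phi=e^{i\theta_\pm}\e A(X-X_\pm)+O(\eta)$. Uniform convergence
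forces $X_\pm\to0$, since $|A|$ has a single extremum. Both estimates then hold
for $|X|\le1$. Comparing moduli gives $X_+-X_-=O(\eta)$, and comparing phases
gives $\theta_+-\theta_-=O(\eta)$ modulo $2\pi$. The two continuations agree
where they overlap, because they continue the same real solution. After
enlarging $R$ we conclude that
\begin{equation}
\Phi=\e A+O(\eta d^{-2}),\qquad\Phi^*=\e A^*+O(\eta d^{-2})
\label{strip}
\end{equation}
in the full rectangle $|{\rm Re}\,X|\le1$, $0\le{\rm Im}\,X\le\pi/2-R\eta$.

Now set $X=i\pi/2+\eta\zeta$. By Eq.~(\ref{strip}) and Montel's theorem,
$\eta\Phi/(iA_0)$ and $\eta\Phi^*/(iA_0)$ converge along a subsequence to
functions $\Psi_+$ and $\Psi_-$. These are holomorphic in the whole half-plane
${\rm Im}\,\zeta<-R$, where $\Psi_\pm=\e/(i\zeta)+O(|\zeta|^{-2})$. Hence they
are Laplace transforms,
\begin{equation}
\Psi_\pm(\zeta)=\int_0^\infty U(\pm p)\,e^{-ip\zeta}dp ,
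\end{equation}
of a function $U$ that is continuous for all real $p$. Inverting along
${\rm Im}\,\zeta=-1/|p|$ shows that $U=\e+O(p)$ near $p=0$. Since
$(iA_0)^2=\chi$, the limit of Eq.~(\ref{tw}) and of its conjugate becomes
\begin{equation}
\nu\Delta(p)U(p)=\Gamma(p){\cal N}(p),\qquad
{\cal N}_j(p)=\gamma_jp^2\!\int U_j(t_1p)\,U_j(t_2p)\,U_j(-t_3p)\,dt_1dt_2 .
\label{volt}
\end{equation}
The integral is over $t_i\ge0$ with $t_1+t_2+t_3=1$, and $\Delta,\Gamma$ now
belong to the tangent line at $\omega_*$. As $U$ is finite at the root $p_1$ of
$\Delta$, an exact soliton requires
\begin{equation}
S(\omega_*)\equiv\Gamma(p_1)\,{\cal N}(p_1)=0 .
\label{S}
\end{equation}

We must check that Eq.~(\ref{volt}) defines $S$ as a function of frequency
alone. By Eq.~(\ref{pf}), $U=[1+T(p)]\e+p\f+O(p^2)$, where
$1+T=(\e+p\f)\cdot{\cal N}/p^2$ and $T=O(p)$. Substitution in ${\cal N}$ gives
\begin{equation}
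T(p)=2\int_0^1(1-t)\left[2T(tp)+T(-tp)\right]dt+\tfrac23\lambda p+O(p^2).
\end{equation}
For $p>0$, the second primitives of the even and odd parts of $T-\lambda p$
satisfy $J''=6J/p^2+O(p^2)$ and $J''=2J/p^2+O(p^2)$, respectively. Both are
$O(p^3)$, so solving these Euler equations gives
$T=\lambda p+C_0|p|+O(p^2)$. Multiplying $U$ by $e^{-C_0|p|}$ removes $C_0$ and
preserves Eqs.~(\ref{volt}) and (\ref{S}). We may thus take
$U=\e+(\lambda\e+\f)p+p^2V(p)$ with $V$ bounded, and then
\begin{equation}
V(p)=\e\sum_j\gamma_je_j^3\int_0^1(1-t)t^2\left[2V_j(tp)+V_j(-tp)\right]dt
+\cdots .
\end{equation}
The dots stand for a given bounded function, and for terms of degree at most
three in $V$ that carry a factor $p$. In the norm $\max_j\sup|V_j|/e_j$ the
operator displayed has norm $2\cdot3/12=1/2$. For every $\omega$ there is
therefore a unique solution on a small interval $|p|\le p_0$, and it is real.

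Once $U$ is known for $|p|\le p_0$, the equation for ${\cal N}$ on
$p_0\le|p|\le\min(2p_0,|p_1|)$ is a linear Volterra equation, because at most one
of the three arguments in Eq.~(\ref{volt}) exceeds $p_0$ in modulus. If that
argument is $p'$, the other two factors integrate to $O(|p|-|p'|)$, while
$\Gamma(p')/\Delta(p')=O[1/(|p_1|-|p'|)]$ by Eq.~(\ref{roots}). The kernel is
thus bounded, and finitely many such steps determine ${\cal N}$ on
$|p|\le|p_1|$. In the variable $p/p_1$, the contraction and the Volterra series
converge uniformly for $\omega$ in a small complex neighborhood of any real
value. Hence $S(\omega)$ is analytic on each interval where $K''\ne0$.

It remains to find frequencies at which $S\ne0$. Suppose that the interval
$I=[\omega-|p_1|,\omega+|p_1|]$ lies inside the left-handed band, and that one
of the following holds:
\begin{equation}
\mbox{(i) }\ \ell<0\ \mbox{ on }I;\qquad
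\mbox{(ii) }\ \nu=+1\ \mbox{ and }\ \alpha Z^4-\beta\ne0\ \mbox{ on }I .
\end{equation}
In each case there is an open cone ${\bf r}_\pm\cdot U>0$, containing $\e$, with
the following property for $0<|p|\le|p_1|$: if $U(p')$ lies in the cone for
$|p'|<|p|$, then so does $\Gamma(p){\cal N}(p)$. In case (i) all entries of
$\Gamma$ are positive, and we take the positive quadrant. In case (ii) we may
assume that $\gamma_1Z^4>\gamma_2$, exchanging the two components otherwise.
Choose $0<Z_*<\min_IZ$ with $\gamma_1Z_*^4>\gamma_2$, and take
${\bf r}_\pm=(1,\pm Z_*)$. From $U_1>Z_*|U_2|$ we get
$Z_*{\cal N}_1>|{\cal N}_2|$, so ${\cal N}$ is a combination of ${\bf r}_+$ and
${\bf r}_-$ with positive coefficients. Now
${\bf r}_\pm\cdot\Gamma{\bf r}_\pm\ge0$, since $\Gamma_{11}>0$ and
$\det\Gamma\ge0$, whereas
\begin{equation}
{\bf r}_+\cdot\Gamma{\bf r}_-=\Gamma_{22}\,(Z^2-Z_*^2)>0 .
\end{equation}
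This proves the property. Since $\nu\Delta>0$ for $0<|p|<|p_1|$,
Eq.~(\ref{volt}) shows that there is no smallest $|p|<|p_1|$ at which $U$ leaves
the cone. The vector $S$ therefore lies in the open cone, and is not zero.

Consider finally a maximal interval of the band on which $K''\ne0$. If one of
its ends is a zero of $K''$ inside the band, then $p_1\to0$ at that end by
Eq.~(\ref{roots}), while $k$ stays negative. Condition (i) then holds nearby.
Otherwise $K''$ has no zero in the band. Near $\omega_0$, $K$ behaves as
$-C(\omega-\omega_0)^{-1/2}$, or as $-C/\omega$ when $\omega_0=0$, so $K''<0$ and
$\nu=+1$ throughout. This forces $\omega_p=\omega_b$, since otherwise
$K\sim-C\sqrt{\omega_t-\omega}$ would be convex near $\omega_t$.

In this remaining case $K$ is analytic and vanishes at $\omega_t$, so $p_1\to0$
as $\omega\to\omega_t$. By concavity $\ell>0$ at $\Omega=\omega_t$. Hence
$\Delta<0$ there, which gives $\omega+|p_1|<\omega_t$. Moreover
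$Z^2=\omega^2/(\omega^2-\omega_0^2)$, so the analytic function
$\alpha Z^4-\beta$ vanishes identically only under the conditions
(\ref{match}). In an unmatched medium it has no zero just below $\omega_t$, and
condition (ii) holds there. Thus, in an unmatched medium, $S$ does not vanish
identically on any interval where $K''\ne0$. Its zeros are isolated, and
Eq.~(\ref{S}) completes the proof.

In conclusion, we have shown that the compound solitons of a Kerr-type LHM
correspond to exact solutions of Maxwell's equations over an interval of
frequencies if and only if the medium is impedance matched. Whereas
Refs.~\cite{lt,tsitsas,pietrzyk} rest on expansions, the bright and dark
solitons of the matched medium, as well as its integrable sector, involve no
approximation beyond the constitutive relations. The wire--SRR medium is never
matched. Outside at most isolated frequencies, no choice of higher-order
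corrections can turn its envelope solitons into exact solitary waves of the form
(\ref{ansatz}), although they may still be very long-lived. This negative
statement concerns single solitons of small amplitude, and we have not decided
whether exceptional frequencies actually occur. Losses, Kerr coefficients of
opposite sign, and the stability of the exact solitons against perturbations
with $E\ne H$ have not been considered. The conditions (\ref{match}) point to
balanced right/left-handed lines with equal capacitive and inductive
nonlinearities as the natural setting for radiationless pulses.

\end{document}
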